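\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\per{\operatorname{per}}
\def\Proj{\operatorname{Proj}}
\def\Spec{\operatorname{Spec}}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\OO{\mathcal O}

\begin{document}

\title[Effective non-vanishing]
{Effective non-vanishing for weighted complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{weighted complete intersections, Ambro--Kawamata conjecture,
Hilbert series, cyclotomic polynomials, Frobenius problem}

\begin{abstract}
We prove the effective non-vanishing conjecture of Ambro and Kawamata
for all well-formed weighted complete intersections. There is no
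restriction on dimension or codimension, and neither smoothness nor
quasi-smoothness is assumed. The proof rests on an extension of
Sylvester's bound in the Frobenius problem to arbitrary quotients of
products of factors $1-q^x$.
\end{abstract}

\maketitle

\section{Introduction}

Ambro \cite{Ambro} and Kawamata \cite{Kawamata} proposed an effective
form of Shokurov's non-vanishing theorem. That theorem concerns a nef
Cartier divisor $L$ on a mildly singular projective variety $X$ for
which $L-K_X$ is suitably positive, and it provides non-zero sections
of all large multiples of $L$. The {\it effective non-vanishing
conjecture} asserts that $L$ itself has a non-zero section (the exact
formulation is in Section~\ref{sec:statement}). Kawamata proved it for
curves and surfaces.

For {\it weighted complete intersections}, the conjecture turns into an
instance of the Frobenius problem: one has to show that a certain
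integer is a sum of weights. Pizzato, Sano and Tasin \cite{PST} took up
this question, and they settled it for quasi-smooth weighted complete
intersections which are Fano or Calabi--Yau, as well as for
quasi-smooth hypersurfaces. The quasi-smooth case of codimension $2$ is
due to Jiang and Yu \cite{JY}, and Passantino \cite{Passantino} reached
codimension $3$. The closest earlier work is the recent preprint
\cite{Prz} of Przyjalkowski on {\it smooth} weighted complete
intersections. It exploits the fact that their Hilbert series is a
product of cyclotomic polynomials divided by a power of $1-q$. When $X$
has orbifold points, the Hilbert series can have poles at other roots
of unity, whose contributions to the coefficients have no definite
sign. As far as we know, the conjecture has remained open for singular
weighted complete intersections of higher codimension, even for
quasi-smooth ones.

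Our approach has parallels with two ideas in the work of Krattenthaler and
M\"uller \cite{KM} on cyclic sieving, both of which concern quotients
of products of $q$-integers $[x]_q=(1-q^x)/(1-q)$. The first
(\cite[Sec.~4]{KM}) is to split off a product of cyclotomic
polynomials, and to observe that its degree is the threshold for
positivity: for coprime $a$ and $b$, the polynomial
$[\gamma]_q[ab]_q/([a]_q[b]_q)$ has non-negative coefficients once
$\gamma$ reaches the degree of $[ab]_q/([a]_q[b]_q)$. The second
(\cite[Sec.~5]{KM}) is that, at a root of unity of order $k$, only the
factors with $k\mid x$ matter, and that these form a smaller instance
of the same problem, to which induction applies.

In this article we prove the conjecture for every well-formed weighted
complete intersection. In dimension at least $3$ we obtain more: $X$
may have arbitrary normal singularities, and $L-K_X$ only needs to be
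nef. The main step is a purely arithmetic statement,
Theorem~\ref{thm:arith}. If the only pole is at $q=1$, then it follows
from a cyclotomic factorisation, as in the first idea, together with an argument of Rodriguez-Villegas
\cite{RV} on zeros of Hilbert polynomials. This part corresponds to the
smooth case, and we do not claim it as new. The remaining poles are
removed one prime at a time, in a way that resembles the second idea. For this
we combine a degree identity from \cite{PST} with a substitution that
extends $q\mapsto-q$ to odd primes.

Section~\ref{sec:prel} fixes notation and quotes the one substantial
result that we need on complete intersections. The conjecture and our
theorems are stated in Section~\ref{sec:statement}. The base of the
induction is the subject of Section~\ref{sec:aux1}, and
Section~\ref{sec:aux2} prepares the induction step. These are put
together in Section~\ref{sec:proof1}. In Section~\ref{sec:aux3} we
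translate divisors into arithmetic, and the geometric results are
deduced in Section~\ref{sec:proof2}.

\section{Preliminaries}
\label{sec:prel}

By a {\it monoid} we mean a set of non-negative integers which contains
$0$ and is closed under addition. A {\it cyclotomic quotient} is a
rational function
\begin{equation}\label{eq:H}
H(q)=\prod_{x\ge1}(1-q^x)^{c_H(x)},
\end{equation}
where the $c_H(x)$ are integers, almost all of them zero. For $k\ge2$,
let $\Phi_k(q)$ be the $k$-th cyclotomic polynomial, and put
$\Phi_1(q)=1-q$. Then
\begin{equation}\label{eq:e}
H(q)=\prod_{k\ge1}\Phi_k(q)^{e_H(k)},\quad\text{where}\quad
e_H(k)=\sum_{x:\,k\mid x}c_H(x).
\end{equation}
M\"obius inversion gives
\begin{equation}\label{eq:c}
c_H(x)=\sum_{k\ge1}\mu(k)\,e_H(kx),
\end{equation}
so that the exponents in \eqref{eq:H} are determined by $H$. The {\it
degree} of $H$ is
$$
\deg H=\sum_{x\ge1}x\,c_H(x)=\sum_{k\ge1}\varphi(k)\,e_H(k),
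$$
with $\varphi$ denoting Euler's function. A root of unity of order $k$
is a pole of $H$ if $e_H(k)<0$, and a {\it multiple} pole if
$e_H(k)\le-2$. If $H$ is not a polynomial, then its {\it period}
$\per H$ is the least common multiple of all $k$ with $e_H(k)<0$.

We say that $H$ is {\it supported on} the monoid $T$ if $c_H(x)=0$ for
all $x\notin T$. We write $\langle q^x\rangle H$ for the coefficient of
$q^x$ in the Taylor series of $H$ at $0$.

\begin{lemma}\label{lem:support}
A cyclotomic quotient $H$ is supported on the monoid $T$ if and only if
$\langle q^x\rangle H=0$ for all positive integers $x\notin T$.
\end{lemma}

\begin{proof}
The power series in which only exponents from $T$ occur form a ring,
and this ring contains $(1-q^x)^{\pm1}$ for every positive $x\in T$.
This proves the ``only if'' part. If $H$ is not supported on $T$, let
$x$ be the smallest integer outside $T$ with $c_H(x)\ne0$. By what we
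have just seen, the product of the factors in \eqref{eq:H} with index
smaller than $x$ has no term $q^x$. Hence
$\langle q^x\rangle H=-c_H(x)\ne0$.
\end{proof}

We turn to geometry. Give the variables $x_0,\dots,x_n$ positive
integer weights $a_0,\dots,a_n$, and let $f_1,\dots,f_c$, with
$0\le c<n$, be a regular sequence of homogeneous polynomials of
positive degrees $d_1,\dots,d_c$. Put
$$
R=\bigoplus_{m\ge0}R_m=\C[x_0,\dots,x_n]/(f_1,\dots,f_c).
$$
Then $X=\Proj R\subseteq\PP(a_0,\dots,a_n)$ is a {\it weighted complete
intersection} of dimension $n-c\ge1$ (see \cite{Dolgachev,Fletcher} for
background). The Hilbert series of $R$ is the cyclotomic quotient
\begin{equation}\label{eq:Hilb}
H_R(q)=\sum_{m\ge0}(\dim R_m)\,q^m
=\frac{\prod_{j=1}^c(1-q^{d_j})}{\prod_{i=0}^n(1-q^{a_i})},
\end{equation}
whose degree is $\delta=\sum_jd_j-\sum_ia_i$.

Let $U$ be the cone $\Spec R$ with its vertex removed, and let
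$\pi:U\to X$ be the quotient map for the action of $\C^*$. The
stabiliser of $u\in U$ has order $\gcd\{a_i:u_i\ne0\}$. The points with
trivial stabiliser form an open set $U^\circ=\pi^{-1}(X^\circ)$. Near
such a point there is an invertible Laurent monomial of degree $1$, so
that $U^\circ\to X^\circ$ is a principal $\C^*$-bundle. We call $X$
{\it well-formed} if $X\setminus X^\circ$ has codimension at least $2$
in $X$; the usual definition implies this condition. If $U$ is smooth,
then $X$ is called {\it quasi-smooth}. In that case it has only
quotient singularities, and in particular it is normal.

Suppose that $X$ is normal and well-formed. We denote by $D$ a Weil
divisor on $X$ whose restriction to $X^\circ$ corresponds to the line
bundle $\OO(1)$. A positive multiple of $D$ is an ample Cartier
divisor. The set $X^\circ$ is cut out by sections of
$\OO(d_1),\dots,\OO(d_c)$ in a smooth open part of the ambient space,
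on which the canonical bundle is $\OO(-\sum_ia_i)$. Adjunction
therefore yields the familiar formula
\begin{equation}\label{eq:K}
K_X\sim\delta D.
\end{equation}

We shall use the following theorem of Grothendieck
\cite[Exp.~XI, Th\'eor\`eme~3.13]{SGA2}.

\begin{theorem}\label{thm:Groth}
If a Noetherian local ring is a complete intersection of dimension at
least $4$, then every invertible sheaf on its punctured spectrum is
trivial.
\end{theorem}

\section{Effective non-vanishing}
\label{sec:statement}

Here is the conjecture, in the form given in
\cite[Conj.~2.1]{Kawamata}.

\begin{conjecture}
Let $X$ be a normal projective complex variety, and let $\Delta$ be an
effective $\mathbb R$-divisor such that $(X,\Delta)$ is Kawamata log
terminal. If $L$ is a nef Cartier divisor, and if $L-K_X-\Delta$ is nef
and big, then $H^0(X,L)\ne0$.
\end{conjecture}

By \cite[Theorem~3.1]{Kawamata}, it is true if $\dim X\le2$. Our main
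result is the following.

\begin{theorem}\label{thm:main}
Let $X$ be a normal, well-formed weighted complete intersection, and
let $\Delta$ be an effective $\mathbb R$-divisor on $X$. Let $L$ be a
nef Cartier divisor such that $L-K_X-\Delta$ is $\mathbb R$-Cartier and
nef. Suppose that $\dim X\ge3$, or that $L$ is linearly equivalent to
an integer multiple of $D$. Then $H^0(X,L)\ne0$.
\end{theorem}

\begin{corollary}\label{cor:AK}
The conjecture of Ambro and Kawamata is true whenever $X$ is a
well-formed weighted complete intersection.
\end{corollary}

Since Theorem~\ref{thm:main} does not ask for bigness, it also applies
to the canonical divisor itself.

\begin{corollary}\label{cor:pg}
Let $X$ be a normal, well-formed weighted complete intersection with
$K_X$ nef. Then $H^0(X,\nu K_X)\ne0$ for every positive integer $\nu$
for which $\nu K_X$ is Cartier. In particular, if $K_X$ is Cartier,
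then $X$ has positive geometric genus.
\end{corollary}

These results will be derived from the next theorem.

\begin{theorem}\label{thm:arith}
Let $H$ be a cyclotomic quotient which is supported on the monoid $T$
and is not a polynomial. If $m$ is a positive multiple of $\per H$ with
$m\notin T$, then
\begin{equation}\label{eq:bound}
m\le\deg H.
\end{equation}
If $H$ has a multiple pole, then the inequality is strict.
\end{theorem}

\begin{remark}
(1) Let $a,b\ge2$ be coprime, let $T$ be the monoid that they generate,
and take $H=(1-q^{ab})/((1-q^a)(1-q^b))$. The period is $1$, and
\eqref{eq:bound} is Sylvester's sharp bound $m\le ab-a-b$.

\smallskip
(2) In Theorem~\ref{thm:main}, neither the nefness of $L-K_X-\Delta$
nor the Cartier condition can be omitted. On a general curve of degrees
$(6,6)$ in $\PP(2,2,3,3)$, the divisor $D$ is ample and Cartier, we
have $K_X\sim2D$, and $H^0(X,D)=0$. On $X=\PP(2,3,5)$, both $D$ and
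$D-K_X$ are ample, and again $H^0(X,D)=0$.

\smallskip
(3) The papers \cite{PST,Passantino} approach the problem through a
numerical conjecture. It concerns integers $a_i$ and $d_j$, subject
only to divisibility conditions, and the monoid generated by the $a_i$
alone. Theorem~\ref{thm:arith} gives the conjectured bound whenever the
$d_j$ belong to this monoid, which is automatic if they are degrees of
non-zero polynomials. We do not prove it for other data. In the
generality of Theorem~\ref{thm:arith}, the numerator cannot be
disregarded: the quotient
$$
\frac{(1-q^2)(1-q^3)(1-q^{30})}{(1-q^6)(1-q^{10})(1-q^{15})}
=\frac{\Phi_{30}(q)}{\Phi_5(q)}
$$
has period $5$ and degree $4$, while $5$ is not a sum of $6$'s, $10$'s
and $15$'s.
\end{remark}

\section{Auxiliary results I}
\label{sec:aux1}

In this section, $H$ is a cyclotomic quotient of period $1$. Thus
$$
H(q)=\frac{Q(q)}{(1-q)^r},\qquad
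Q(q)=\prod_{k\ge2}\Phi_k(q)^{e_H(k)}=\sum_{i=0}^sQ_iq^i,
$$
where $r\ge1$ and all exponents $e_H(k)$ with $k\ge2$ are non-negative.
The polynomial $Q$ is monic of degree $s$, we have $Q(1)>0$, and
$\deg H=s-r$. Define
\begin{equation}\label{eq:P}
P(z)=\sum_{i=0}^sQ_i\binom{z-i+r-1}{r-1},
\end{equation}
where the binomial coefficients are regarded as polynomials in $z$.
This polynomial takes integer values at integers.

\begin{lemma}\label{lem:values}
For non-negative integers $m$, we have
$$
P(m)=\begin{cases}
\langle q^m\rangle H,&\text{if }m>s-r,\\
\langle q^m\rangle H+(-1)^{r-1},&\text{if }m=s-r.
\end{cases}
$$
\end{lemma}

\begin{proof}
Put $z=m$ in \eqref{eq:P}. The terms with $i\le m$ add up to
$\langle q^m\rangle H$, and the terms with $m<i<m+r$ vanish. If
$m>s-r$, then there are no further terms. If $m=s-r$, then there is one
more, namely $Q_s\binom{-1}{r-1}=(-1)^{r-1}$.
\end{proof}

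The next lemma is a weak form of the theorem of Rodriguez-Villegas
\cite{RV}, and the proof uses his argument.

\begin{lemma}\label{lem:zeros}
The polynomial $P(z)$ is positive for real $z>\frac s2-1$. If $r\ge2$,
then it is strictly increasing in this range.
\end{lemma}

\begin{proof}
If $r=1$, then $P$ is the constant $Q(1)$. Let $r\ge2$. Write
$Q(q)=\prod_{j=1}^s(1-\zeta_jq)$, where the $\zeta_j$ are roots of
unity different from $1$, and put
$$
P_0(z)=\binom{z+r-1}{r-1},\qquad
P_j(z)=P_{j-1}(z)-\zeta_jP_{j-1}(z-1).
$$
Each $P_j$ has degree $r-1$. Moreover $P_s=P$, and its leading
coefficient is $Q(1)/(r-1)!$, which is positive.

We claim that all zeros of $P_j$ have real part at most $\frac j2-1$.
The zeros of $P_0$ are $-1,\dots,-(r-1)$. Suppose that the claim holds
for $j-1$, and let $\operatorname{Re}z>\frac j2-1$. For every zero
$\rho$ of $P_{j-1}$, we have
$$
|z-\rho|^2-|z-1-\rho|^2=2\operatorname{Re}(z-\rho)-1>0.
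$$
Consequently $|P_{j-1}(z)|>|P_{j-1}(z-1)|$, and hence $P_j(z)\ne0$.
This proves the claim.

It follows that, for real $z>\frac s2-1$, the value $P(z)$ is a
positive constant times the product of $|z-\rho|$ over the zeros $\rho$
of $P$. Each of these factors is positive and strictly increasing.
\end{proof}

\begin{lemma}\label{lem:trace}
If $c_H(1)=0$, then $s\ge2r$, with equality only if $Q=\Phi_6^r$.
\end{lemma}

\begin{proof}
For $k\ge2$ we have $\mu(k)\le\frac12\varphi(k)$, with equality only
for $k=6$. Indeed, $\mu(k)=1$ forces $k$ to have at least two prime
factors. By \eqref{eq:c} with $x=1$,
$$
r=\sum_{k\ge2}\mu(k)\,e_H(k)\le\frac12\sum_{k\ge2}\varphi(k)\,e_H(k)
=\frac s2,
$$
and equality requires that $e_H(k)=0$ for all $k\ne1,6$.
\end{proof}

\begin{proposition}\label{prop:base}
Theorem~{\em\ref{thm:arith}} is true if $\per H=1$.
\end{proposition}

\begin{proof}
Since $m\notin T$, we have $1\notin T$, and so $c_H(1)=0$.
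Lemma~\ref{lem:trace} then shows that $\deg H=s-r\ge\frac s2$.
Furthermore, $\langle q^m\rangle H=0$ by Lemma~\ref{lem:support}. If
$m$ were larger than $\deg H$, then Lemma~\ref{lem:values} would give
$P(m)=0$, in contradiction to Lemma~\ref{lem:zeros}. This proves
\eqref{eq:bound}.

Now let $r\ge2$, and assume that $m=s-r$. By Lemma~\ref{lem:values}, we
have $P(m)=\pm1$. If $s>2r$, then $m-1>\frac s2-1$, and
Lemma~\ref{lem:zeros} yields $P(m)>P(m-1)>0$. As both values are
integers, this is impossible. If $s=2r$, then Lemma~\ref{lem:trace}
shows that
$$
H(q)=\left(\frac{1-q^6}{(1-q^2)(1-q^3)}\right)^r.
$$
Hence $T$ contains $2$ and $3$, and with them the integer $m=r\ge2$.
This is again a contradiction.
\end{proof}

\section{Auxiliary results II}
\label{sec:aux2}

Here we construct quotients of smaller period from a given one. Let $H$
be a cyclotomic quotient which is supported on $T$ and is not a
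polynomial, let $\ell=\per H$, and let $p$ be a prime dividing $\ell$.
We separate the factors of $H$ according to divisibility by $p$, by
writing
$$
H(q)=A(q)\,B(q^p),
$$
where
$$
A(q)=\prod_{x:\,p\nmid x}(1-q^x)^{c_H(x)}\quad\text{and}\quad
B(q)=\prod_{x\ge1}(1-q^x)^{c_H(px)}.
$$
Furthermore, we put
$$
C(q)=A(q)\,B(q)\quad\text{and}\quad G(q)=\frac{C(q^p)}{A(q)}.
$$
Comparison of degrees gives
\begin{align}
\deg H&=\deg A+p\deg B,\label{eq:degA}\\
\deg H&=\deg C+(p-1)\deg B,\label{eq:degC}\\
\deg H&=\deg G-(p-2)\deg A.\label{eq:degG}
\end{align}

\begin{remark}
In the language of weights and degrees, the passage from $H$ to $B$ and
$C$, together with \eqref{eq:degC}, is due to Pizzato, Sano and Tasin
\cite[Sec.~4]{PST}. The quotient $G$ is needed when $C$ has no pole.
For $p=2$, it is simply $H(-q)$.
\end{remark}

\begin{lemma}\label{lem:monoids}
The set $T'=\{x\ge0:px\in T\}$ is a monoid. The quotients $B$ and $C$
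are supported on $T'$, and $G$ is supported on $T$.
\end{lemma}

\begin{proof}
Clearly $T'$ is a monoid containing $T$. Since $A$ is supported on $T$
and $B$ on $T'$, their product $C$ is supported on $T'$. Hence $C(q^p)$
is supported on $T$, and so is $G$.
\end{proof}

\begin{lemma}\label{lem:mult}
For all $k\ge1$, we have $e_B(k)=e_H(pk)$,
$$
e_C(k)=\begin{cases}
e_H(k),&\text{if }p\nmid k,\\
e_H(pk),&\text{if }p\mid k,
\end{cases}
\quad\text{and}\quad
e_G(k)=\begin{cases}
e_B(k),&\text{if }p\nmid k,\\
e_C(k/p),&\text{if }p\mid k.
\end{cases}
$$
\end{lemma}

\begin{proof}
The formula for $e_B$ is immediate from \eqref{eq:e}. By the same
equation, $e_A(k)=0$ if $p\mid k$, and $e_A(k)=e_H(k)-e_H(pk)$ if
$p\nmid k$. Since $e_C=e_A+e_B$, this gives the formula for $e_C$.
Finally, $k$ divides $px$ if and only if $k/\gcd(k,p)$ divides $x$.
Therefore
$$
e_G(k)=e_C\big(k/\gcd(k,p)\big)-e_A(k),
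$$
which is the last formula.
\end{proof}

\begin{lemma}\label{lem:poles}
The following statements hold.
\begin{enumerate}
\item[(i)] The quotient $B$ is not a polynomial, and $\per B$ divides
$\ell/p$.
\item[(ii)] Suppose that $C$ is not a polynomial. Then $\per C$ divides
$\ell/p$. If $H$ has a multiple pole, then so does $B$ or $C$.
\item[(iii)] Suppose that $C$ is a polynomial. Then $B$ and $G$ have
the same poles, with the same multiplicities. If $H$ has a multiple
pole, then so do $B$ and $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:mult} throughout.

(i) Since $p\mid\ell$, there is a $k$ with $e_B(k)=e_H(pk)<0$. For
every such $k$, we have $pk\mid\ell$.

(ii) Let $e_C(k)<0$. If $p\mid k$, then $pk\mid\ell$. If $p\nmid k$,
then both $k$ and $p$ divide $\ell$, so that again $pk\mid\ell$. Now
let $e_H(k)\le-2$. If $p\mid k$, then $e_B(k/p)\le-2$, and otherwise
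$e_C(k)\le-2$.

(iii) Here $e_C$ is non-negative. If $p\mid k$, then $e_B(k)=e_C(k)$
and $e_G(k)=e_C(k/p)$ are both non-negative, while $e_B(k)=e_G(k)$ if
$p\nmid k$. This proves the first assertion. If $e_H(k)\le-2$, then
$e_H(k)\ne e_C(k)$, which forces $p\mid k$. Hence $e_B(k/p)\le-2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:arith}}
\label{sec:proof1}

We use induction on $\ell=\per H$, proving the theorem for all $T$ and
$m$ simultaneously. For $\ell=1$, this is Proposition~\ref{prop:base}.
Let $\ell>1$, choose a prime $p$ dividing $\ell$, and adopt the
notation of Section~\ref{sec:aux2}. The integer $m/p$ is a positive
multiple of $\ell/p$, and it does not lie in $T'$. By
Lemmas~\ref{lem:monoids} and \ref{lem:poles}(i), the induction
hypothesis applies to $B$, $T'$ and $m/p$. It gives
\begin{equation}\label{eq:B}
\deg B\ge m/p.
\end{equation}
There are three cases.

\smallskip
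{\sc Case 1: $C$ is not a polynomial.} By Lemmas~\ref{lem:monoids} and
\ref{lem:poles}(ii), the induction hypothesis also applies to $C$, $T'$
and $m/p$, so that $\deg C\ge m/p$. Together with \eqref{eq:degC} and
\eqref{eq:B}, this yields
$$
\deg H\ge\frac mp+(p-1)\frac mp=m.
$$
If $H$ has a multiple pole, then so does $B$ or $C$, and the
corresponding inequality is strict.

\smallskip
{\sc Case 2: $C$ is a polynomial and $\deg A\ge0$.} By \eqref{eq:degA}
and \eqref{eq:B}, we have $\deg H\ge p\deg B\ge m$. If $H$ has a
multiple pole, then so does $B$, by Lemma~\ref{lem:poles}(iii), and
\eqref{eq:B} is strict.

\smallskip
{\sc Case 3: $C$ is a polynomial and $\deg A<0$.} By parts (i) and
(iii) of Lemma~\ref{lem:poles}, the quotient $G$ is not a polynomial,
and its period divides $\ell/p$. By Lemma~\ref{lem:monoids}, it is
supported on $T$. The induction hypothesis for $G$, $T$ and $m$ gives
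$\deg G\ge m$, and \eqref{eq:degG} gives $\deg H\ge\deg G$. If $H$ has
a multiple pole, then so does $G$, and hence $\deg G>m$.

\smallskip
The induction is complete.\qed

\section{Auxiliary results III}
\label{sec:aux3}

Throughout this section, $X=\Proj R$ is a normal, well-formed weighted
complete intersection. We keep the notation of Section~\ref{sec:prel}.
The first three lemmas are standard, and we include their proofs
because we do not assume quasi-smoothness.

\begin{lemma}\label{lem:normal}
The ring $R$ is a normal domain, and $H^0(X,mD)=R_m$ for all $m\ge0$.
\end{lemma}

\begin{proof}
Being a principal $\C^*$-bundle over the normal variety $X^\circ$, the
set $U^\circ$ is normal. Its complement in $\Spec R$ has codimension at
least $2$, and $R$ is Cohen--Macaulay. By Serre's criterion, $R$ is
normal. Since $\Spec R$ is connected, $R$ is a domain.

Sections of $\OO_X(mD)$ over an open set $V$ are the same as sections
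over $V\cap X^\circ$. These are the regular functions on
$\pi^{-1}(V)\cap U^\circ$ that are homogeneous of degree $m$. For
$V=X$, they extend to $\Spec R$ by normality.
\end{proof}

\begin{lemma}\label{lem:Pic}
If $\dim X\ge3$, then every Cartier divisor $L$ on $X$ is linearly
equivalent to $mD$ for some integer $m$.
\end{lemma}

\begin{proof}
Let $\mathcal L=\pi^*\OO_X(L)$, which is a $\C^*$-equivariant line
bundle on $U$. As $R$ is normal and the vertex has codimension at least
$2$, the graded $R$-module $M=H^0(U,\mathcal L)$ is finitely generated
and torsion-free. The local ring of $R$ at the vertex is a complete
intersection of dimension at least $4$. By Theorem~\ref{thm:Groth} and
normality, the localisation of $M$ at the vertex is free of rank $1$.
The graded version of Nakayama's lemma shows that $M$ is generated by
one homogeneous element, so that $M\cong R(m)$ for some $m$. Descending
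from $U^\circ$ to $X^\circ$, we see that $\OO_X(L)$ and $\OO(m)$ are
isomorphic on $X^\circ$. Since $X$ is well-formed, $L\sim mD$.
\end{proof}

\begin{lemma}\label{lem:stab}
Suppose that $mD$ is Cartier. If $\zeta\in\C^*$ fixes a point $u\in U$,
then $\zeta^m=1$.
\end{lemma}

\begin{proof}
Choose a generator of $\OO_X(mD)$ on a neighbourhood $V$ of $\pi(u)$.
It corresponds to a nowhere vanishing function $g$ on
$\pi^{-1}(V)\cap U^\circ$ which is homogeneous of degree $m$. By
normality, both $g$ and $1/g$ extend to $\pi^{-1}(V)$. Hence
$g(u)\ne0$, and $g(u)=g(\zeta u)=\zeta^mg(u)$.
\end{proof}

\begin{lemma}\label{lem:Hilb}
The set $T=\{x\ge0:R_x\ne0\}$ is a monoid, and $H_R$ is supported on
$T$. The series $H_R$ has a multiple pole at $q=1$. If $mD$ is Cartier,
then $\per H_R$ divides $m$.
\end{lemma}

\begin{proof}
Since $R$ is a domain, $T$ is a monoid, and the second assertion
follows from Lemma~\ref{lem:support}. By \eqref{eq:Hilb}, we have
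$$
e_{H_R}(k)=\#\{j:k\mid d_j\}-\#\{i:k\mid a_i\}.
$$
In particular, $e_{H_R}(1)=-\dim X-1\le-2$.

Let $e_{H_R}(k)<0$, and consider the subspace of $\C^{n+1}$ on which
all $x_i$ with $k\nmid a_i$ vanish. The polynomials $f_j$ with
$k\nmid d_j$ are identically zero on it. The number of remaining
polynomials is smaller than the dimension of the subspace, and they all
vanish at the origin. Hence they have a common zero $u\ne0$ in the
subspace. This is a point of $U$ which is fixed by all $k$-th roots of
unity. By Lemma~\ref{lem:stab}, we obtain $k\mid m$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and its corollaries}
\label{sec:proof2}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By hypothesis or by Lemma~\ref{lem:Pic}, we have $L\sim mD$ for some
integer $m$. Since $L$ is nef, $m\ge0$. If $m=0$, then $L\sim0$, and
there is nothing to prove. Let $m>0$.

Let $N=\dim X$, and let $E$ be a positive multiple of $D$ which is
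ample and Cartier. By \eqref{eq:K} and the nefness of $L-K_X-\Delta$,
$$
(m-\delta)\,D\cdot E^{N-1}\ge\Delta\cdot E^{N-1}\ge0.
$$
Since $D\cdot E^{N-1}>0$, it follows that $m\ge\delta=\deg H_R$.

Assume that $H^0(X,L)=0$. By Lemma~\ref{lem:normal}, this says that $m$
does not belong to the monoid $T$ of Lemma~\ref{lem:Hilb}. According to
the latter lemma, $H_R$ is supported on $T$, it has a multiple pole,
and its period divides $m$. Theorem~\ref{thm:arith} then gives
$m<\deg H_R$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AK}]
For $\dim X\ge3$, this is contained in Theorem~\ref{thm:main}. For
$\dim X\le2$, it is Kawamata's result \cite[Theorem~3.1]{Kawamata}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pg}]
By \eqref{eq:K}, the divisor $L=\nu K_X$ is linearly equivalent to
$\nu\delta D$. Both $L$ and $L-K_X$ are nef, so that
Theorem~\ref{thm:main} applies with $\Delta=0$.
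\end{proof}

\end{document}
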